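\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\essinf}{\operatorname{ess\,inf}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the strong renewal theorem for non Markov
semiflows with infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melbourne and Terhesiu proved a strong renewal theorem for deterministic
systems whose roof function has regularly varying tails of index
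$\beta\in(\frac12,1]$, and deduced mixing for infinite measure semiflows.
We give a short self-contained proof under weaker hypotheses.
One linear equation takes the place of spectral perturbation theory, and the
limit is found by dominated convergence, in the same way for $\beta<1$ and for
$\beta=1$.
\end{abstract}

\section{Introduction}

Mixing for semiflows with an infinite invariant measure is closely tied to
renewal theory. Suppose that a map $F$ preserves a probability measure $\mu$,
and that $\tau$ is a nonintegrable roof function with
\begin{align} \label{eq:tail}
\mu(\tau>t)=\ell(t)t^{-\beta},\qquad \text{$\ell$ slowly varying}.
\end{align}
The correlations of the suspension semiflow are governed by the renewal measure
of the Birkhoff sums of $\tau$. A \emph{strong renewal theorem} gives the
asymptotic mass of a distant interval of fixed length.

For i.i.d.\ sequences and $\beta>\frac12$, such theorems are due to Garsia \&
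Lamperti~\cite{GL} in discrete time and to Erickson~\cite{E} in continuous time.
For $\beta\le\frac12$, condition~\eqref{eq:tail} is not enough; see~\cite{CD}.
Deterministic systems were treated in~\cite{MT12} in discrete time, and
in~\cite{BMT,MT17} in continuous time under Dolgopyat-type conditions.
Melbourne \& Terhesiu~\cite{MT} removed those conditions. Their main result,
\cite[Theorem~2.3]{MT}, covers $\beta\in(\frac12,1]$ and needs no Markov
structure. Dolgopyat \& N\'andori~\cite{DN} give another route for $\beta<1$,
which takes a mixing local limit theorem and local large deviation bounds as its
hypotheses.

The proof in~\cite{MT} applies the Keller--Liverani theorem~\cite{KL} to the
twisted transfer operators $R_b$. It then estimates the leading eigenvalue, the
spectral projection and the complementary part of the resolvent, and inserts
these estimates into Erickson's argument. The case $\beta=1$ requires a further
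set of estimates for real parts. In this paper we reprove the theorem with three
simplifications.

\begin{itemize}
\item[(1)] \emph{No spectral decomposition is used.} To study returns starting
in a set $A$, we solve $(I-R_b+P)\zeta_b=1_A$, where $P$ is the orthogonal
projection onto $1_A$. Since $R_b$ contracts $L^2$, the operator $I-R_b+P$ is
injective at zero frequency and at nonzero frequencies alike. The function
$(I-R_b)^{-1}1_A$ is a scalar multiple of $\zeta_b$, and the scalar carries the
whole singularity.

\item[(2)] \emph{The case $\beta=1$ needs no separate estimates.} We invert with
the sine transform in place of the cosine transform. The factor $\sin tb$
cancels the singularity at $b=0$, so only first order asymptotics are needed.

\item[(3)] \emph{The inversion integral is not split into a main term and error
terms.} After rescaling and pairing consecutive half-periods of the sine, its
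integrand is dominated by a fixed integrable function.
\end{itemize}

Apart from textbook measure theory and Fourier analysis, we quote only Potter's
bounds and Karamata's theorem on integration.

Several ingredients have earlier sources. Abel summation and band-limited test
functions go back to~\cite{FO} and~\cite[Chapter~10]{Br}, and the shift by half
a period is used in~\cite{E,GL}. The sine transform was used by
Uchiyama~\cite[Section~3]{U} to simplify the i.i.d.\ case with $\beta=1$.
Adding a rank one operator to $I-R$ is the device behind the fundamental matrix
of a Markov chain~\cite{KS}. Iterating a logarithmic number of times, as we do in
Lemma~\ref{lem:zeta}, is the idea underlying~\cite{KL}. The
splitting~\eqref{eq:split} imitates Gou\"ezel's formula~\cite{G} for the leading
eigenvalue, which is also used in~\cite{MT}.

\begin{example}[Intermittent semiflows]
Suspend the map $x\mapsto x(1+c_1x^{1/\beta})\bmod1$, $c_1>0$, under a H\"older
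roof function of bounded variation. Inducing gives a pair $(F,\tau)$
satisfying~\eqref{eq:tail}, where $F$ need not be Markov.
By~\cite[Section~11.1]{MT}, the hypotheses below hold on the space of functions
of bounded variation, provided that two periodic orbits, neither of them the
neutral one, have incommensurable periods.
\end{example}

Section~\ref{sec:results} contains the hypotheses and the theorem, and
Section~\ref{sec:semiflow} derives mixing. In Section~\ref{sec:steps} we reduce
the theorem to two propositions. These are proved in Section~\ref{sec:complete}
from the estimates in Section~\ref{sec:est}. We do not consider the results
of~\cite{MT} for $\beta\le\frac12$, or those under its alternative
hypothesis~(A).

\paragraph{Notation}
The $L^p(\mu)$ norm is $|\cdot|_p$, and $p'$ is the exponent conjugate to $p$.
The relation $X\ll X'$ means $X\le CX'$, where $C$ may depend on the data that
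have been fixed (the system, the sets, the Banach space and the test function)
but on no running variable.

\section{The strong renewal theorem}
\label{sec:results}

Let $F$ be an ergodic measure-preserving map of a probability space $(Y,\mu)$,
and let $\tau:Y\to[1,\infty)$ be measurable. Put
$\tau_n=\sum_{j<n}\tau\circ F^j$. We fix measurable sets $A,B\subset Y$ and study
the measure on $\R$ given by
\[
U(J)=\sum_{n\ge0}\mu(y\in A\cap F^{-n}B:\tau_n(y)\in J).
\]
The normalisation is the truncated mean
\[
M(t)=\int_Y\min(\tau,t)\,d\mu=\int_0^t\mu(\tau>x)\,dx .
\]

Write $R$ for the transfer operator, defined by
$\int Rv\,w\,d\mu=\int v\,w\circ F\,d\mu$, and set $R_bv=R(e^{-ib\tau}v)$ for
$b\in\R$. Each $R_b$ is a contraction on every $L^p$.

Let $\beta\in(\frac12,1]$. Our hypotheses are as follows. For every $L>0$ there
are exponents $\gamma\in(0,\beta)$ and $p\in(1,\infty)$ with
\begin{align} \label{eq:p}
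(\beta+\gamma)(1-2/p)>1,
\end{align}
constants $C>0$, $\alpha\in(0,1)$, and a complex Banach space $(\cB,\|\cdot\|)$
containing $1$ and $1_A$, such that
\begin{description}
\item[(H)]
\begin{itemize}
\item[(i)] the inclusion of $\cB$ in $L^p$ is compact;
\item[(ii)] $\|R_b^nv\|\le C(|v|_p+\alpha^n\|v\|)$ for $b\in[0,L]$, $n\ge1$,
$v\in\cB$;
\item[(iii)] $R(\tau^\gamma)\in L^p$.
\end{itemize}
\item[(S)] $I-R_b$ is invertible on $\cB$ for each $b\in(0,L]$.
\end{description}

\begin{rmk} \label{rmk:hyp}
These conditions follow from hypotheses (H) and (S)(i) of~\cite{MT}, together
with the standing assumption $1_A\in\cB$ made there. Those hypotheses provide a
space for every $L>0$, every $\gamma\in(0,\beta)$ and every large $p$, so
\eqref{eq:p} can be arranged because $2\beta>1$. They include (i), (ii), (S) and
the bound $|R(\tau^\gamma v)|_p\le C\|v\|$ for all $v\in\cB$, of which (iii) is
the case $v=1$. As in~\cite[Remark~2.1]{MT}, one value of $\gamma>1-\beta$ and
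one large value of $p$ are enough. We do not need $F$ to be mixing.
\end{rmk}

\begin{thm}[Strong renewal theorem] \label{thm:main}
Suppose that $M$ is regularly varying with index $1-\beta$, where
$\beta\in(\frac12,1]$, and that (H) and (S) hold. Then for every bounded interval
$J$,
\[
\lim_{t\to\infty}M(t)\,U(t+J)=K|J|,\qquad
K=\frac{\mu(A)\mu(B)}{\Gamma(\beta)\Gamma(2-\beta)} .
\]
\end{thm}

To recover the statement in~\cite{MT}, put $m(t)=\ell(t)t^{1-\beta}$ and
$d_\beta=\pi^{-1}\sin\pi\beta$ if $\beta<1$. If $\beta=1$, put
$m(t)=\int_1^t\ell(x)x^{-1}\,dx$ and $d_1=1$.

\begin{cor}[{\cite[Theorem 2.3]{MT}}] \label{cor:MT}
Suppose that $\tau$ is nonintegrable, that \eqref{eq:tail} holds with
$\beta\in(\frac12,1]$, and that (H) and (S) hold. Then for every $h>0$,
\[
\lim_{t\to\infty}m(t)\,U((t,t+h])=d_\beta\,\mu(A)\mu(B)\,h .
\]
\end{cor}

\begin{proof}
We use Karamata's theorem~\cite[Section~1.5.6]{BGT}. For $\beta<1$ it gives
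$M(t)\sim m(t)/(1-\beta)$, and we have
$(1-\beta)/(\Gamma(\beta)\Gamma(2-\beta))=d_\beta$. For $\beta=1$ it says that
$m$ is slowly varying, and $M(t)=1+m(t)\sim m(t)$ because $\tau$ is
nonintegrable. Now apply Theorem~\ref{thm:main} with $J=(0,h]$.
\end{proof}

\begin{rmk}
For $\beta=1$, Theorem~\ref{thm:main} asks only that $M$ be slowly varying, which
is weaker than~\eqref{eq:tail}. In the i.i.d.\ setting this extension is due to
Uchiyama~\cite[Corollary~2]{U}. Integrable roof functions are also allowed, and
then the conclusion is a Blackwell-type renewal theorem.
\end{rmk}

\section{Mixing for the suspension semiflow}
\label{sec:semiflow}

Let $F_t$ be the semiflow on $\{(y,u):0\le u\le\tau(y)\}$ that increases $u$ at
unit speed, with $(y,\tau(y))$ identified with $(Fy,0)$. It preserves
$\mu^\tau=\mu\times{\rm Lebesgue}$. Let $A_1=A\times J_A$ and $B_1=B\times J_B$,
where $J_A\subset[0,\essinf_A\tau]$ and $J_B\subset[0,\essinf_B\tau]$ are bounded
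intervals. As in~\cite[Corollary~3.1]{MT}, mixing follows at once.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\lim_{t\to\infty}M(t)\,\mu^\tau(A_1\cap F_t^{-1}B_1)
=\frac{\mu^\tau(A_1)\mu^\tau(B_1)}{\Gamma(\beta)\Gamma(2-\beta)} .
\]
\end{cor}

\begin{proof}
Outside a null set, $F_t(y,u)\in B_1$ if and only if there is an $n$, necessarily
unique, with $F^ny\in B$ and $t+u-\tau_n(y)\in J_B$. Therefore
\[
M(t)\,\mu^\tau(A_1\cap F_t^{-1}B_1)=\int_{J_A}M(t)\,U(t+u-J_B)\,du .
\]
By Theorem~\ref{thm:main}, the integrand tends to $K|J_B|$. It is at most
$M(t)U(t+J_A-J_B)$, which is bounded for large $t$ by the same theorem.
\end{proof}

\section{Main steps in the proof of Theorem~\ref{thm:main}}
\label{sec:steps}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. We assume
$\mu(A)>0$, since otherwise $U=0$.

Let $g:\R\to\R$ be Lipschitz and compactly supported, and suppose that
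$\hat g(x)=\int e^{-ibx}g(b)\,db$ is $O(x^{-2})$ as $|x|\to\infty$. Choose $L$
with $\supp g\subset[-L/2,L/2]$, and take $\gamma$, $p$, $\cB$ as in (H) and (S).
For $0<b\le L$, define
\[
T_b=(I-R_b)^{-1},\qquad W(b)=\int_BT_b1_A\,d\mu,\qquad W(-b)=\overline{W(b)} .
\]

\begin{prop}[Sine inversion formula] \label{prop:inv}
For all $t>0$,
\[
\int\big(\hat g(x-t)-\hat g(x+t)\big)\,dU(x)=2i\int_{-L}^Lg(b)W(b)\sin tb\,db .
\]
\end{prop}

\begin{prop} \label{prop:lim}
$\displaystyle\lim_{t\to\infty}M(t)\int_{-L}^Lg(b)W(b)\sin tb\,db=-i\pi Kg(0)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\tau_n\ge n$, we have for $t\ge1$ that
\begin{align} \label{eq:crude}
\int(x+t)^{-2}\,dU(x)\le\sum_{n\ge0}(n+t)^{-2}\le 2/t .
\end{align}
Also $M(t)=o(t)$. Hence $M(t)\int\hat g(x+t)\,dU(x)\to0$, and the two
propositions give
\begin{align} \label{eq:smooth}
\lim_{t\to\infty}M(t)\int\hat g(x-t)\,dU(x)=2\pi Kg(0)=K\int\hat g(x)\,dx .
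\end{align}

Choose $a>0$ so small that $\psi(x)=(\sin(ax/2)/(ax/2))^2$ is positive on the
closure of $J$. For $\lambda\in\R$, the function
$g(b)=a^{-1}\max(0,1-|b-\lambda|/a)$ has $\hat g(x)=e^{-i\lambda x}\psi(x)$.
So~\eqref{eq:smooth} says that the Fourier transforms of the finite measures
$M(t)\psi(x)\,U(t+dx)$ converge pointwise to the Fourier transform of
$K\psi(x)\,dx$. By L\'evy's continuity theorem, the measures converge weakly.
Integrate the function equal to $1/\psi$ on $J$ and to $0$ elsewhere. It is
bounded and continuous off two points, so $M(t)U(t+J)\to K|J|$.
\end{proof}

\section{Estimates for the renewal operator}
\label{sec:est}

By~\eqref{eq:p}, we have $p>4$ and we can fix $\kappa$ with
$(\beta+\gamma)^{-1}<\kappa<1-2/p$. Put $q=p/2$, $\theta=\kappa\beta$ and
$\eta=\kappa\gamma$. Then
\[
\eta<\theta,\qquad \eta+\theta>1,\qquad \theta q'<\beta,\qquad \eta<\gamma/p' .
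\]
We use repeatedly that $|e^{ix}-1|\le2\min(1,|x|)\le2|x|^s$ for $s\in[0,1]$.

\subsection{The roof function}

For $b>0$, define
\[
D(b)=\int_Y\min(1,b\tau)\,d\mu=bM(1/b).
\]
Then $D(b)$ is nondecreasing, $D(b)/b$ is nonincreasing, and $D$ is regularly
varying at $0$ with index $\beta$. From $\tau\ge1$ and Potter's
bounds~\cite[Theorem~1.5.6]{BGT} respectively,
\begin{align} \label{eq:Potter}
b\ll D(b)\quad\text{and}\quad D(h)\ll(h/b)^\theta D(b)
\qquad\text{for $0<h\le b\le L$.}
\end{align}
Since $\mu(\tau>t)\le D(1/t)$, the function $\tau^s$ is integrable for all
$s<\beta$. In particular $\tau^\theta\in L^{q'}$, so
\begin{align} \label{eq:exp}
|e^{-ih\tau}-1|_{q'}\ll h^\theta\qquad\text{for $h>0$.}
\end{align}
The next lemma is classical; we include a proof.

\begin{lemma} \label{lem:scalar}
Let $c=\Gamma(2-\beta)e^{i\pi\beta/2}$. Then
$\int_Y(1-e^{-ib\tau})\,d\mu\sim cD(b)$ as $b\to0^+$.
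\end{lemma}

\begin{proof}
Fix $X>0$. Replacing $\tau$ by $\min(\tau,X/b)$ changes the integral by at most
$2\mu(\tau>X/b)\le2D(b/X)\sim2X^{-\beta}D(b)$. The new integral equals
\[
ib\int_0^{X/b}e^{-ibx}\mu(\tau>x)\,dx=iD(b)\int_0^Xe^{-iy}\,dM_b(y),
\qquad M_b(y)=\frac{M(y/b)}{M(1/b)} .
\]
As $b\to0$, we have $M_b(y)\to y^{1-\beta}$ for each $y>0$. So $dM_b$ converges
weakly on $[0,X]$, to $(1-\beta)y^{-\beta}dy$ if $\beta<1$ and to the unit mass
at $0$ if $\beta=1$. Let $b\to0$ and then $X\to\infty$, using for $\beta<1$ that
$i\int_0^\infty e^{-iy}y^{-\beta}\,dy=\Gamma(1-\beta)e^{i\pi\beta/2}$.
\end{proof}

\subsection{A rank one modification}

In this subsection, $b,b'\in[0,L]$ and $v\in\cB$. We first restate (H) in terms
of the $L^q$ norm.

\begin{lemma} \label{lem:q}
(a) $|(R_b-R_{b'})v|_q\ll|b-b'|^{\gamma/p'}\|v\|$.

\noindent
(b) There are $N\ge1$ and $C'>0$ such that
$\|R_b^{nN}v\|\le2^{-n}\|v\|+C'|v|_q$ for all $n\ge1$.
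\end{lemma}

\begin{proof}
(a) H\"older's inequality for the positive operator $R$ gives the pointwise bound
\[
|(R_b-R_{b'})v|\le2|b-b'|^{\gamma/p'}R(\tau^{\gamma/p'}|v|)
\le2|b-b'|^{\gamma/p'}\big(R(\tau^\gamma)\big)^{1/p'}\big(R(|v|^p)\big)^{1/p}.
\]
Of the last two factors, the first lies in $L^p$ by (H)(iii), and the second has
$L^p$ norm $|v|_p\ll\|v\|$. Since $q=p/2$, this proves~(a).

(b) For each $\eps>0$ there is $C_\eps$ with $|v|_p\le\eps\|v\|+C_\eps|v|_q$.
Otherwise some bounded sequence in $\cB$ would satisfy $|v_k|_p=1$ and
$|v_k|_q\to0$, contrary to (H)(i). Substituting in (H)(ii), with $\eps$ small and
$N$ large, gives $\|R_b^Nv\|\le\frac12\|v\|+\frac12C'|v|_q$ for some $C'$. Now
iterate, using that $R_b$ contracts $L^q$.
\end{proof}

Define
\[
Pv=\Big(\frac1{\mu(A)}\int_Av\,d\mu\Big)1_A,\qquad S_b=I-R_b+P .
\]
Then $P$ is an orthogonal projection on $L^2$, and $\|Pv\|\ll|v|_1$.

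\begin{lemma} \label{lem:S}
$\|v\|\ll\|S_bv\|$, uniformly in $b\in[0,L]$.
\end{lemma}

\begin{proof}
We have $v=R_b^Nv+\sum_{j<N}R_b^j(S_bv-Pv)$, so (H)(ii) and Lemma~\ref{lem:q}(b)
give
\begin{align} \label{eq:apriori}
\|v\|\ll|v|_p+\|S_bv\| .
\end{align}
Suppose that the lemma fails. Then there are $b_k$ and $v_k$ with $\|v_k\|=1$ and
$\|S_{b_k}v_k\|\to0$. Passing to a subsequence, $b_k\to b$ and $v_k\to w$ in
$L^p$. By~\eqref{eq:apriori}, $w\ne0$. Also $e^{-ib_k\tau}v_k\to e^{-ib\tau}w$ in
$L^p$, so $S_bw=0$. Taking the $L^2$ inner product with $w$,
\[
\big(|w|_2^2-\Re\langle R_bw,w\rangle\big)+|Pw|_2^2=0 .
\]
Both terms are nonnegative. Hence $Pw=0$, and therefore $R_bw=w$.

If $b=0$, then $w$ is constant by ergodicity, and $Pw=0$ forces $w=0$.
If $b>0$, then $R_b^nv_k=T_bR_b^n(I-R_b)v_k$, so by (S) and (H)(ii),
\[
|R_b^nv_k|_p\le C_b\big(|(I-R_b)v_k|_p+\alpha^n\big),
\]
with $C_b$ independent of $k$ and $n$. Letting $k\to\infty$ gives
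$|w|_p\le C_b\alpha^n$ for all $n$, so again $w=0$. This is a contradiction.
\end{proof}

\begin{lemma} \label{lem:zeta}
The equation $S_b\zeta_b=1_A$ has a unique solution $\zeta_b\in\cB$. Moreover,
\[
\zeta_0=1,\qquad \|\zeta_b\|\ll1,\qquad |\zeta_b-\zeta_{b'}|_q\ll|b-b'|^\eta .
\]
\end{lemma}

\begin{proof}
We have $S_01=1_A$. For $b>0$, the function $S_bT_b1_A=1_A+PT_b1_A$ is a multiple
of $1_A$, and it is nonzero by Lemma~\ref{lem:S}. So a solution exists.
Uniqueness and the bound on $\|\zeta_b\|$ also follow from Lemma~\ref{lem:S}.

Let $h=|b-b'|>0$ and $v=\zeta_b-\zeta_{b'}$, and put
$f=S_bv=(R_b-R_{b'})\zeta_{b'}$. Then $\|f\|\ll1$ by (H)(ii), and
$|f|_q\ll h^{\gamma/p'}$ by Lemma~\ref{lem:q}(a). The partial sum
$u=\sum_{j<nN}R_b^jf$ satisfies
\[
|u|_q\le nN|f|_q,\qquad S_b(v-u)=R_b^{nN}f-Pu .
\]
By Lemmas~\ref{lem:S} and~\ref{lem:q}(b),
\[
|v|_q\ll|u|_q+\|v-u\|\ll|u|_q+\|R_b^{nN}f\|\ll nh^{\gamma/p'}+2^{-n} .
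\]
Take the least $n\ge1$ with $2^{-n}\le h$, and recall that $\eta<\gamma/p'$.
\end{proof}

\subsection{Estimates for $W$}

\begin{lemma} \label{lem:W}
(a) $|W(b)|\le|T_b1_A|_1\ll D(b)^{-1}$ for $0<b\le L$.

\noindent
(b) $D(b)W(b)\to c^{-1}\mu(A)\mu(B)$ as $b\to0^+$.

\noindent
(c) $|W(b+h)-W(b)|\ll(h/b)^\eta D(b)^{-1}$ for $0<h\le b\le L/2$.
\end{lemma}

\begin{proof}
The function $(I-R_b)\zeta_b=1_A-P\zeta_b$ is a multiple of $1_A$. Its integral
is
\begin{align} \label{eq:split}
\Delta(b)=\int_Y(1-e^{-ib\tau})\,d\mu+\int_Y(1-e^{-ib\tau})(\zeta_b-1)\,d\mu ,
\end{align}
so $(I-R_b)\zeta_b=\mu(A)^{-1}\Delta(b)1_A$. Since $\zeta_b\ne0$,
hypothesis~(S) shows that $\Delta(b)\ne0$ for $0<b\le L$, and
\begin{align} \label{eq:T}
T_b1_A=\frac{\mu(A)}{\Delta(b)}\,\zeta_b,\qquad
W(b)=\frac{\mu(A)}{\Delta(b)}\int_B\zeta_b\,d\mu .
\end{align}

By H\"older's inequality, \eqref{eq:exp} and Lemma~\ref{lem:zeta}, the second
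integral in~\eqref{eq:split} is $O(b^{\theta+\eta})$. This is $o(D(b))$ because
$\theta+\eta>1$. Hence $\Delta(b)\sim cD(b)$ by Lemma~\ref{lem:scalar}. As
$\Delta$ is continuous and does not vanish on $(0,L]$, it follows that
$D(b)\ll|\Delta(b)|$ on $(0,L]$. Parts~(a) and~(b) now follow from~\eqref{eq:T}
and Lemma~\ref{lem:zeta}.

For (c), take differences in~\eqref{eq:split} and use~\eqref{eq:Potter}:
\begin{align*}
|\Delta(b+h)-\Delta(b)|
&\le|e^{-ih\tau}-1|_1+|e^{-ih\tau}-1|_{q'}|\zeta_b-1|_q\\
&\qquad+|e^{-i(b+h)\tau}-1|_{q'}|\zeta_{b+h}-\zeta_b|_q\\
&\ll D(h)+h^\theta b^\eta+b^\theta h^\eta\\
&\ll(h/b)^\eta\big(D(b)+b^{\theta+\eta}\big)\ll(h/b)^\eta D(b).
\end{align*}
Since $D(b+h)\ge D(b)$, we conclude from~\eqref{eq:T} that
\[
|W(b+h)-W(b)|\ll\frac{h^\eta}{D(b)}+\frac{|\Delta(b+h)-\Delta(b)|}{D(b)^2}
\ll\frac{(h/b)^\eta}{D(b)} .
\qedhere
\]
\end{proof}

\section{End of the proof of Theorem~\ref{thm:main}}
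\label{sec:complete}

\subsection{Proof of Proposition~\ref{prop:inv}}

For $r\in(0,1)$, let $U_r$ be the finite measure obtained by weighting the $n$th
term in the definition of $U$ by $r^n$. Its Fourier transform is
\[
W_r(b)=\int e^{-ibx}\,dU_r(x)=\int_BZ_r1_A\,d\mu,\qquad
Z_r=\sum_{n\ge0}r^nR_b^n ,
\]
where $Z_r$ acts on $L^1$ with norm at most $(1-r)^{-1}$. By Fubini's theorem,
\begin{align} \label{eq:Ur}
\int\big(\hat g(x-t)-\hat g(x+t)\big)\,dU_r(x)
=2i\int_{-L}^Lg(b)W_r(b)\sin tb\,db .
\end{align}
Let $r\to1$. The integrand on the left is $U$-integrable by~\eqref{eq:crude}, so
the left side converges to the corresponding integral against $U$.

For the right side, let $0<b\le L$ and $v\in\cB$. Applying the identity
$Z_r(I-R_b)=I-(1-r)R_bZ_r$ to $T_bv$ gives
\[
Z_rv=T_bv-(1-r)R_bZ_rT_bv,\qquad\text{and so}\qquad |Z_rv|_1\le2|T_bv|_1 .
\]
The identity with $v=1_A$ and the inequality with $v=T_b1_A$ show that
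$|W_r(b)-W(b)|\le2(1-r)|T_b^21_A|_1\to0$. The inequality with $v=1_A$, together
with Lemma~\ref{lem:W}(a) and~\eqref{eq:Potter}, shows that $|W_r(b)|\ll1/b$.
Also $W_r(-b)=\overline{W_r(b)}$. So for fixed $t$, the integrand on the right
of~\eqref{eq:Ur} is bounded uniformly in $r$ and converges to $g(b)W(b)\sin tb$
for $b\ne0$. The result follows by bounded convergence. \qed

\subsection{Proof of Proposition~\ref{prop:lim}}

For $y>0$, put $f_t(y)=D(1/t)\,g(y/t)W(y/t)$, understood to be $0$ when $y>Lt/2$.
Substitute $b=y/t$, and translate each interval on which the sine is negative by
$-\pi$. With $(\sin y)^+=\max(\sin y,0)$, this gives
\begin{align} \label{eq:fold}
M(t)\int_0^Lg(b)W(b)\sin tb\,db
=\int_0^\infty\big(f_t(y)-f_t(y+\pi)\big)(\sin y)^+\,dy .
\end{align}
By Lemma~\ref{lem:W}(b) and the regular variation of $D$,
\[
\lim_{t\to\infty}f_t(y)=c^{-1}\mu(A)\mu(B)g(0)\,y^{-\beta}
\qquad\text{for each $y>0$.}
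\]

We now dominate the integrand on the right of~\eqref{eq:fold}. By
Lemma~\ref{lem:W}(a) and the monotonicity of $D(b)$ and $D(b)/b$,
\[
|f_t(y)|\ll D(1/t)/D(y/t)\le\max(1,1/y).
\]
So the integrand is uniformly bounded for $y\le\pi$. For $\pi\le y\le Lt/2$, we
apply Lemma~\ref{lem:W}(a,c) with $b=y/t$ and $h=\pi/t$. Since $g$ is Lipschitz
and $h\ll(h/b)^\eta$, we obtain from~\eqref{eq:Potter} that
\[
|f_t(y)-f_t(y+\pi)|\ll\frac{D(1/t)}{D(y/t)}\,y^{-\eta}\ll y^{-(\theta+\eta)} .
\]
For $y>Lt/2$ the integrand vanishes. As $\theta+\eta>1$, dominated convergence
applies, and~\eqref{eq:fold} converges to $c^{-1}\mu(A)\mu(B)g(0)\,\sigma$, where
\[
\sigma=\int_0^\infty\big(y^{-\beta}-(y+\pi)^{-\beta}\big)(\sin y)^+\,dy
=\int_0^\infty\frac{\sin y}{y^\beta}\,dy
=\frac{\pi}{2\Gamma(\beta)\sin(\pi\beta/2)} .
\]

The integral of $g(b)W(b)\sin tb$ over $[-L,0]$ is minus the complex conjugate of
$\int_0^Lg(-b)W(b)\sin tb\,db$, to which the same argument applies. Since
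$c^{-1}-\bar c^{\,-1}=-2i\sin(\pi\beta/2)/\Gamma(2-\beta)$, the limit of the full
expression is
\[
(c^{-1}-\bar c^{\,-1})\,\mu(A)\mu(B)g(0)\,\sigma=-i\pi Kg(0).
\]
This proves Proposition~\ref{prop:lim}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
\emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Br}
L.~Breiman. \emph{Probability}. Addison-Wesley, 1968.

\bibitem{BMT}
H.~Bruin, I.~Melbourne and D.~Terhesiu.
Rates of mixing for nonMarkov infinite measure semiflows. arXiv:1607.08711.

\bibitem{CD}
F.~Caravenna and R.~Doney.
Local large deviations and the strong renewal theorem. arXiv:1612.07635.

\bibitem{DN}
D.~Dolgopyat and P.~N\'andori.
Infinite measure renewal theorem and related results. arXiv:1709.04074.

\bibitem{E}
K.~B. Erickson. Strong renewal theorems with infinite mean.
\emph{Trans. Amer. Math. Soc.} \textbf{151} (1970) 263--291.

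\bibitem{FO}
W.~Feller and S.~Orey. A renewal theorem.
\emph{J. Math. Mech.} \textbf{10} (1961) 619--624.

\bibitem{GL}
A.~Garsia and J.~Lamperti. A discrete renewal theorem with infinite mean.
\emph{Comment. Math. Helv.} \textbf{37} (1962/63) 221--234.

\bibitem{G}
S.~Gou\"ezel. Characterization of weak convergence of Birkhoff sums for
Gibbs-Markov maps. \emph{Israel J. Math.} \textbf{180} (2010) 1--41.

\bibitem{KL}
G.~Keller and C.~Liverani. Stability of the spectrum for transfer operators.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} \textbf{28} (1999) 141--152.

\bibitem{KS}
J.~G. Kemeny and J.~L. Snell. \emph{Finite Markov Chains}. Van Nostrand, 1960.

\bibitem{MT12}
I.~Melbourne and D.~Terhesiu. Operator renewal theory and mixing rates for
dynamical systems with infinite measure.
\emph{Invent. Math.} \textbf{189} (2012) 61--110.

\bibitem{MT17}
I.~Melbourne and D.~Terhesiu. Operator renewal theory for continuous time
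dynamical systems with finite and infinite measure.
\emph{Monatsh. Math.} \textbf{182} (2017) 377--431.

\bibitem{MT}
I.~Melbourne and D.~Terhesiu. Renewal theorems and mixing for non Markov flows
with infinite measure. arXiv:1701.08440. Numbering refers to the version dated
19 December 2018.

\bibitem{U}
K.~Uchiyama. A renewal theorem for relatively stable variables.
arXiv:1911.10889.

\end{thebibliography}

\end{document}
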